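\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[scale=0.765]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\cf}{cf}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{notation}{Notation}[section]
\newtheorem{definition}[notation]{Definition}
\newtheorem{fact}[notation]{Fact}
\newtheorem{theorem}[notation]{Theorem}
\newtheorem{corollary}[notation]{Corollary}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{question}[notation]{Question}
\newtheorem{conjecture}[notation]{Conjecture}
\newtheorem{problem}[notation]{Problem}

\title{Finite multiples of $\kappa^2$ and a cubic Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Weinert showed that $r(\kappa^2m,n)=\kappa^2r(I_m,A_n)$ if $\kappa$ is $\omega$ or weakly compact, where $r(I_m,A_n)$ is a Ramsey number of finite three-coloured digraphs. We prove that $r(I_m,A_3)$ lies between constant multiples of $m^3/(\log m)^{17}$ and $m^3/(\log m)^2$. This confirms his conjecture of superquadratic growth and determines the exponent. We also extend his equation to all strong limit cardinals whose cofinality is $\omega$ or weakly compact. In the constructible universe these are exactly the cardinals for which it holds. Finally, we give a closed upper bound for all the numbers $r(I_m,A_n)$.

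{\bfseries Mathematics Subject Classification:} 03E02, 05C20, 05C55, 05D10, 05D40.
\end{abstract}

\section{Introduction}

Several transfinite problems in the partition calculus of Erd\H{o}s and Rado \cite{ER} are equivalent to problems about finite graphs. Such an equivalence leaves two tasks, namely to find the ordinals for which it is valid and to solve the finite problem. We take up both tasks for the finite multiples of the ordinal square of a cardinal.

\begin{notation}
An ordinal, in particular a natural number, is the set of its predecessors. Products and powers of infinite ordinals refer to ordinal arithmetic, and $\omega$ counts as a strong limit cardinal. We write $\alpha\to(\beta,n)$ if every colouring $\chi:[\alpha]^2\to2$ has a $0$-homogeneous set of order type $\beta$ or a $1$-homogeneous set of size $n$. The least such $\alpha$ is $r(\beta,n)$.

A \emph{coloured digraph} has no loops and at most one arc between any two vertices, and each arc is red, blue or green. A vertex thus has six neighbourhoods, one for each colour and direction. Independent sets, degrees and triangles are those of the underlying graph. Logarithms are natural.
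\end{notation}

Let $r(I_m,L_n)$ be the least $l$ such that every oriented graph on $l$ vertices contains an independent set of size $m$ or a transitive tournament of size $n$. The first equivalence of the above kind is due to Erd\H{o}s and Rado \cite{ER} for $\kappa=\omega$ and to Baumgartner \cite{Ba74} in general.

\begin{theorem}
For every infinite cardinal $\kappa$ we have $r(\kappa m,n)=\kappa\, r(I_m,L_n)$.
\end{theorem}

Using Kim's lower bound \cite{Ki} for ordinary Ramsey numbers, Ihringer, Rajendraprasad and Weinert \cite{IRW} showed that $r(I_m,L_3)$ has order $m^2/\log m$.

For squares, Specker \cite{Sp} proved that $\omega^2\to(\omega^2,n)$ for all natural $n$. Weinert \cite{We} found the finite problem that governs the multiples of $\omega^2$. We recall the numbers $r(I_m,A_n)$ in Definition~\ref{def:agreeable}.

\begin{theorem}[{\cite[Section 2]{We}}]\label{thm:weinert}
If $\kappa$ is $\omega$ or weakly compact, then $r(\kappa^2m,n)=\kappa^2r(I_m,A_n)$.
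\end{theorem}

He also proved that $r(I_m,A_3)\leqslant(2m+1)(m^2+4m-6)/3$ for $m\geqslant2$. Inserting the bound of \cite{IRW} into his recursion gives $O(m^3/\log m)$. In the other direction, Kim's graphs give a lower bound of order $m^2/\log m$, and we know of no earlier bound of larger order. Weinert singled out the growth of $r(I_m,A_3)$ as the most interesting question left open by his paper and made the following conjecture.

\begin{conjecture}[{\cite[Section 7]{We}}]\label{conj}
For some $\varepsilon>0$ and all $m$ we have $r(I_m,A_3)>\varepsilon m^{2+\varepsilon}$.
\end{conjecture}

We prove the conjecture with the best possible exponent, and we enlarge the range of Theorem~\ref{thm:weinert}.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a strong limit cardinal whose cofinality is $\omega$ or weakly compact. Then $r(\kappa^2m,n)=\kappa^2r(I_m,A_n)$ for all natural $m\geqslant1$ and $n\geqslant2$. Moreover, there are absolute constants $c,C>0$ such that for all $m\geqslant2$
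\[
c\,\frac{m^3}{(\log m)^{17}}\leqslant r(I_m,A_3)\leqslant C\,\frac{m^3}{(\log m)^2}.
\]
\end{theorem}

This combines Theorems~\ref{thm:reduction}, \ref{thm:upper} and \ref{thm:lower}, the last of which is the main contribution. Sections~\ref{sec:upper} and \ref{sec:lower} are purely finite. We determine neither the exact power of the logarithm nor the exponent of $r(I_m,A_n)$ for $n\geqslant4$.

\section{Reducing a Ramsey number to a finite one}

\begin{definition}\label{def:agreeable}
Two intervals $[a,b]$ and $[a',b']$ of a linear order, with four distinct endpoints and $a<a'$, \emph{determine} an arc from the first to the second. This arc is
\[
\text{red if } a<a'<b'<b,\qquad\text{blue if } a<a'<b<b',\qquad\text{green if } a<b<a'<b'.
\]
A set of vertices of a coloured digraph is \emph{agreeable} if it induces a tournament and its elements can be represented by intervals, with all endpoints distinct, which determine the arcs of this tournament. It is \emph{strongly agreeable} if in addition it spans no green arc.

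The number $r(I_m,A_n)$ is the least $l$ such that every coloured digraph on $l$ vertices has an independent set of size $m$ or an agreeable set of size $n$.
\end{definition}

The fifteen configurations of three intervals give exactly the fifteen agreeable triples listed in \cite{We}. There $A_n$ stands for a tournament on $n$ vertices all of whose triples are agreeable. This is equivalent to our definition, as is implicit in \cite{We}.

\begin{fact}
A finite coloured tournament is agreeable if all its triples are.
\end{fact}

\begin{proof}
Give each vertex a formal left and right endpoint. The arcs prescribe the order of any two endpoints. Three endpoints belong to at most three vertices, so they do not form a cycle. Hence the prescribed order is linear.
\end{proof}

For singular cardinals we need the canonization lemma of Erd\H{o}s, Hajnal and Rado \cite{EHR}, see also \cite[\S28]{EHMR}, in the following form.

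\begin{fact}\label{fact:canon}
Let $\kappa$ be a singular strong limit cardinal of cofinality $\theta$, and colour $[\kappa]^4$ with finitely many colours. There are infinite sets $B_\xi\subseteq\kappa$ for $\xi<\theta$, each lying below all later ones and with cardinalities increasing to $\kappa$, such that the colour of $u\in[\bigcup_\xi B_\xi]^4$ depends only on the function $\xi\mapsto|u\cap B_\xi|$.
\end{fact}

The case $m=1$ of part (b) below is due to Baumgartner \cite{Ba75}. The passage between colourings and digraphs follows \cite{We}.

\begin{theorem}\label{thm:reduction}
Let $\kappa$ be an infinite cardinal, and let $m\geqslant1$ and $n\geqslant2$ be natural.
\begin{enumerate}
\item[(a)] We have $r(\kappa^2m,n)\geqslant\kappa^2r(I_m,A_n)$.
\item[(b)] Equality holds if $\kappa$ is a strong limit and $\cf\kappa$ is $\omega$ or weakly compact.
\end{enumerate}
\end{theorem}

\begin{proof}
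Put $\theta=\cf\kappa$. We identify $\kappa^2l$ with $l\times\kappa\times\kappa$, ordered lexicographically.

(a) Let $l=r(I_m,A_n)-1$, and let $D$ be a coloured digraph on $l$ with no independent set of size $m$ and no agreeable set of size $n$. Fix a nondecreasing $\rho:\kappa\to\theta$ with unbounded range, the identity if $\kappa$ is regular. If $\rho(\alpha)<\rho(\beta)$, attach the interval $[\rho(\alpha),\rho(\beta)]$ to the point $\langle f,\alpha,\beta\rangle$.

Let $\kappa^2l\leqslant\gamma<\kappa^2(l+1)$. Give a pair $\{\langle f,\alpha,\beta\rangle,\langle g,\alpha',\beta'\rangle\}$ colour $1$ if $D$ has an arc between $f$ and $g$, both points carry intervals, and these intervals determine that arc. All other pairs from $\gamma$ get colour $0$. A $1$-homogeneous set of size $n$ would give an agreeable set of size $n$ in $D$.

Let $H\subseteq\gamma$ have type $\kappa^2m$. As $\kappa^2$ is additively indecomposable, the set $H_f=\{\langle\alpha,\beta\rangle:\langle f,\alpha,\beta\rangle\in H\}$ has type $\kappa^2$ for at least $m$ values $f<l$. For each such $f$ there are unboundedly many $\xi<\theta$ for which
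\[
U_{f,\xi}=\{\rho(\beta):\langle\alpha,\beta\rangle\in H_f\text{ for some $\alpha$ with }\rho(\alpha)=\xi\}
\]
is unbounded in $\theta$. Otherwise, from some $\xi_0$ on, the part of $H_f$ with $\rho(\alpha)=\xi$ would have cardinality less than $\kappa$. These parts together would have type at most $\kappa$ if $\kappa$ is regular and at most $\kappa\theta$ if $\kappa$ is singular. The part before $\xi_0$ also has type less than $\kappa^2$, so $H_f$ would have type less than $\kappa^2$.

Two of these $m$ vertices, say $f$ and $g$, are joined in $D$. Choose four endpoints one after the other, in the increasing order which their arc prescribes. The left endpoints are indices $\xi$ and $\xi'$ with $U_{f,\xi}$ and $U_{g,\xi'}$ unbounded, and the right endpoints come from these two sets. This yields a pair of colour $1$ in $H$. Hence $\gamma\not\to(\kappa^2m,n)$.

(b) By Theorem~\ref{thm:weinert} we may assume that $\kappa$ is singular. Let $l=r(I_m,A_n)$, and let $\chi:[\kappa^2l]^2\to2$ have no $1$-homogeneous set of size $n$. Colour $u\in[\kappa]^4$ by the restriction of $\chi$ to the pairs from $l\times u\times u$, where $u$ is identified with $4$ in increasing order. Let the \emph{blocks} $B_\xi$ be given by Fact~\ref{fact:canon}.

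Since $\theta$ is $\omega$ or weakly compact, every finite colouring of $[\theta]^j$ with $j<\omega$ has a homogeneous set of size $\theta$. Apply this once for each way of writing $4$ as an ordered sum of positive integers. After passing to a subsequence of the blocks, the colour of $u$ depends only on the sequence of nonzero values among the $|u\cap B_\xi|$.

Let $B$ be the union of the blocks. The \emph{pattern} of a quadruple from $B$ records the equalities and order relations between its entries, and which entries share a block. Padding with elements of later blocks if necessary, we obtain:
\begin{quote}
$(*)$ On $l\times B\times B$, the colour $\chi(\{\langle f,\alpha,\beta\rangle,\langle g,\alpha',\beta'\rangle\})$ depends only on $f$, $g$ and the pattern of $\langle\alpha,\beta,\alpha',\beta'\rangle$.
\end{quote}
Choose pairwise disjoint unbounded sets $P_f\subseteq\theta$ and $P_{f,\xi}\subseteq\theta\setminus(\xi+1)$ for $f<l$ and $\xi<\theta$. Put
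\[
Y_f=\bigcup_{\xi\in P_f}\ \bigcup_{\zeta\in P_{f,\xi}}\{f\}\times B_\xi\times B_\zeta.
\]
This set consists of $\kappa$ rows of type $\kappa$, so it has type $\kappa^2$.

We claim that $Y_f$ is $0$-homogeneous. Take distinct $\langle f,\alpha,\beta\rangle$ and $\langle f,\alpha',\beta'\rangle$ in $Y_f$. By $(*)$ it suffices to find $\alpha_i,\beta_i\in B$ for $i<n$ such that $\langle\alpha_i,\beta_i,\alpha_j,\beta_j\rangle$ has the pattern of $\langle\alpha,\beta,\alpha',\beta'\rangle$ whenever $i<j$.
\begin{itemize}
\item If $\alpha$ and $\alpha'$ lie in different blocks, then all four entries do. Take $n$ pairwise nested, pairwise crossing or pairwise disjoint intervals $[\alpha_i,\beta_i]$ with all endpoints in different blocks.
\item If $\alpha$ and $\alpha'$ share a block, take all $\alpha_i$ in one block. Take the $\beta_i$ in one later block if $\beta$ and $\beta'$ share a block, and in distinct later blocks otherwise. Make each of the two sequences constant, increasing or decreasing as the pattern requires.
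\end{itemize}

Now define a coloured digraph on $l$. For distinct $f,g<l$, choose a pair of colour $1$ with one point in $Y_f$ and one in $Y_g$, if there is such a pair. Its four coordinates $\alpha,\beta,\alpha',\beta'$ lie in different blocks. Join $f$ and $g$ by the arc which $[\alpha,\beta]$ and $[\alpha',\beta']$ determine.

An agreeable set of size $n$ could be represented by intervals with endpoints in different blocks, and by $(*)$ it would give a $1$-homogeneous set of size $n$. So there is an independent set $I$ of size $m$. Then $\bigcup_{f\in I}Y_f$ is $0$-homogeneous and has type $\kappa^2m$.
\end{proof}

Known negative relations show that, consistently, no further cardinal can be added in (b).

\begin{corollary}
Assume $V=L$. An infinite cardinal $\kappa$ satisfies $r(\kappa^2m,n)=\kappa^2r(I_m,A_n)$ for all $m\geqslant1$ and $n\geqslant2$ if and only if $\cf\kappa$ is $\omega$ or weakly compact.
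\end{corollary}

\begin{proof}
In $L$ all limit cardinals are strong limits, so the condition is sufficient. Suppose that $\theta=\cf\kappa$ is uncountable and not weakly compact. By Jensen \cite{Je} there is a $\theta$-Souslin tree. Baumgartner \cite{Ba75} showed that such a tree implies $\theta^2\not\to(\theta^2,3)$, and that for a strong limit $\kappa$ this is equivalent to $\kappa^2\not\to(\kappa^2,3)$. As $\kappa$ either equals $\theta$ or is a strong limit, the equation fails for $m=1$ and $n=3$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

For $a,b\geqslant1$, call a coloured digraph \emph{$(a,b)$-free} if it has no agreeable set of size $a$ and no strongly agreeable set of size $b$. If $a=1$ or $b=1$, such a digraph is empty.

\begin{lemma}\label{lem:nbhd}
Let $a,b\geqslant2$. In an $(a,b)$-free digraph, each of the six neighbourhoods of a vertex is $(a-1,b)$-free or $(a,b-1)$-free.
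\end{lemma}

\begin{proof}
To a finite system of real intervals one can add an interval lying to the left of all of them, lying to the right of all of them, or containing all of them. So the two green neighbourhoods and the red out-neighbourhood are $(a-1,b)$-free.

The intervals representing a strongly agreeable set meet pairwise, so they have a common subinterval $J$. One can add an interval inside $J$, or one which starts to the left of all of them and ends in $J$, or one which starts in $J$ and ends to the right of all of them. None of these creates a green arc. So the other three neighbourhoods are $(a,b-1)$-free.
\end{proof}

We also use the following theorem of Alon \cite[Proposition 2.1]{Al}, in the manner of \cite{IRW}.

\begin{fact}\label{fact:alon}
There is $c_0>0$ such that the following holds for all $\Delta\geqslant2$. A graph on $N$ vertices with degrees at most $\Delta$, in which the neighbourhood of every vertex is $6$-colourable, has an independent set of size at least $c_0N\log\Delta/\Delta$.
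\end{fact}

The first bound below is a general formula of the kind asked for in \cite[Section 7]{We}.

\begin{theorem}\label{thm:upper}
For all $m,n\geqslant2$ we have
\[
r(I_m,A_n)\leqslant6^{2n-4}\binom{m+2n-4}{2n-3}\qquad\text{and}\qquad r(I_m,A_n)\leqslant C_n\frac{m^{2n-3}}{(\log m)^{2n-4}},
\]
where $C_n$ depends only on $n$.
\end{theorem}

\begin{proof}
Let $F_d(m)$ be the largest order of a coloured digraph which has no independent set of size $m$ and is $(a,b)$-free for some $a,b$ with $a+b=d+3$. Taking $a=b=n$ gives $r(I_m,A_n)\leqslant F_{2n-3}(m)+1$. We have $F_0(m)=F_d(1)=0$ and $F_1(m)=m-1$. For $d,m\geqslant2$, Lemma~\ref{lem:nbhd} gives
\[
F_d(m)\leqslant1+6F_{d-1}(m)+F_d(m-1).
\]
By induction and Pascal's rule, $F_d(m)+1\leqslant6^{d-1}\binom{m+d-1}{d}$ for $d\geqslant1$. This is the first bound.

For the second we show by induction on $d\geqslant1$ that $F_d(m)=O(m^d/(\log m)^{d-1})$, with constants depending on $d$. Let $d\geqslant2$, let $m$ be large, and take an extremal digraph on $N=F_d(m)$ vertices. Its degrees are at most $\Delta=Cm^{d-1}/(\log m)^{d-2}$ for some constant $C\geqslant1$.

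Call $\langle x,y,z\rangle$ \emph{crowded} if $y$ and $z$ are adjacent and lie in the same one of the six neighbourhoods of $x$. By two applications of Lemma~\ref{lem:nbhd}, any given $x$ and $y$ admit at most $6F_{d-2}(m)=O(\Delta\log m/m)$ such $z$.

Keep each vertex independently with probability $p=m^{1/3}/\Delta$. The expected number of crowded triples kept is $O(p^3N\Delta^2\log m/m)=o(pN)$. By Markov's inequality, the expected number of kept vertices with more than $4m^{1/3}$ kept neighbours is at most $pN/4$. Delete these vertices and one vertex of each crowded triple. For some outcome at least $pN/2$ vertices remain, and every neighbourhood is now a union of six independent sets. Fact~\ref{fact:alon} gives $m>c_0N\log m/(24\Delta)$, which completes the induction.
\end{proof}

\section{A probabilistic lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that $r(I_m,A_3)\geqslant cm^3/(\log m)^{17}$ for all $m\geqslant2$. For large $m$ this is witnessed by digraphs with only blue and green arcs.
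\end{theorem}

We superimpose several \emph{layers} on one vertex set. Each layer is a blow-up of a triangle-free blue graph with a triangle-free green graph inside every class. This is the product construction of \cite[Section 5]{We}, and it has no agreeable triple. Stacking random blow-ups goes back to Alon and R\"odl \cite{AR}. Hefty, Horn, King and Pfender \cite{HHKP}, building on \cite{CJMS}, superimposed two blow-ups and destroyed each mixed triangle by deleting its minority edge; see also \cite{CJMPS}.

Their deletion rule does not cover triangles that use three different layers, and we need logarithmically many layers. The new step is to arrange the layers in two families, so that the classes of any two layers in one family intersect in a sparse and pseudorandom way. Among any three layers, two belong to the same family. We delete the arc of the third.

\subsection{Two probabilistic tools.}

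We use the Chernoff bounds for a binomial variable $Y$ with mean $\mu$:
\begin{equation}\label{eq:chernoff}
\Prob(Y\geqslant x)\leqslant2^{-x}\ \text{ for }x\geqslant6\mu,\qquad\qquad\Prob(Y\leqslant\mu/2)\leqslant e^{-\mu/8}.
\end{equation}

For a finite set $W$, form the random graph on $W$ with edge probability $p$. Choose a maximal family of edge-disjoint triangles by some fixed rule and delete their edges. The resulting graph $T(W,p)$ is triangle-free. The next lemma is Krivelevich's argument \cite{Kr}, based on an inequality of Erd\H{o}s and Tetali \cite{ET}.

\begin{lemma}\label{lem:hit}
Let $0<p\leqslant1/(7\sqrt{|W|})$ and $J\subseteq[W]^2$. The probability that $T(W,p)$ has no edge in $J$ is at most $2e^{-p|J|/8}$.
\end{lemma}

\begin{proof}
We may assume that $\mu=p|J|>0$. Put $x=\lceil\mu/6\rceil$. If no edge in $J$ survives, then the original random graph has at most $\mu/2$ edges in $J$, or it contains $x$ edge-disjoint triangles each having an edge in $J$. The first event has probability at most $e^{-\mu/8}$. The second has probability at most
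\[
\frac{(|J||W|p^3)^x}{x!}\leqslant\Big(\frac{e\mu}{49x}\Big)^x\leqslant\Big(\frac{6e}{49}\Big)^x\leqslant e^{-\mu/6}.\qedhere
\]
\end{proof}

\subsection{The vertices.}

From now on $q$ is a sufficiently large even number. Put
\[
h=\log q,\quad k=\lceil6h\rceil,\quad\varepsilon=10^{-11}h^{-4},\quad\eta=\varepsilon/h,\quad t=\lfloor\eta q/2\rfloor,\quad s=q^2/h^{14}.
\]
The numbers $i<2k$ are called \emph{types}. Two types, possibly equal, are \emph{related} if both are less than $k$ or both are at least $k$. Given maps $\pi_i:V\to q$, a \emph{fibre of type $i$} is a nonempty set of the form $\pi_i^{-1}(\{a\})$.

\begin{lemma}\label{lem:vertices}
There are a set $V$ and maps $\pi_i:V\to q$ for $i<2k$ with the following properties.
\begin{enumerate}
\item[(V1)] We have $10^{-35}q^3/h^{14}\leqslant|V|\leqslant q^3$.
\item[(V2)] Every fibre has at most $s$ elements. Two fibres of different types share at most $\eta t$ elements.
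\item[(V3)] For distinct related types $j$ and $j'$, let $E_{jj'}=\{\langle\pi_j(z),\pi_{j'}(z)\rangle:z\in V\}$. Then for all $A,B\subseteq q$,
\[
|E_{jj'}\cap(A\times B)|\leqslant6\varepsilon|A||B|+5h(|A|+|B|).
\]
\item[(V4)] If $I\subseteq V$ and $|\pi_i(I)|\leqslant q/2$ for every type $i$, then $|I|<25qh$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M=\lfloor\varepsilon q^2\rfloor$ words of length $k$ over the alphabet $q$, uniformly and independently. Each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] \emph{At most $M/2$ words agree with another word in two or more positions.} The expected number of such words is at most $M^2k^2/q^2\leqslant\varepsilon k^2M=o(M)$.

\item[(ii)] \emph{At most $6\varepsilon q$ words have a given letter in a given position.} By (\ref{eq:chernoff}) this fails with probability at most $kq2^{-6\varepsilon q}$.

\item[(iii)] \emph{For all distinct $j,j'<k$ and all $A,B\subseteq q$, at most $6\varepsilon|A||B|+5h(|A|+|B|)$ words $w$ have $w_j\in A$ and $w_{j'}\in B$.} For a fixed choice with $A$ and $B$ nonempty, this fails with probability at most $2^{-5h(|A|+|B|)}\leqslant q^{-3(|A|+|B|)}$. The sum over all choices is $O(k^2q^{-4})$.

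\item[(iv)] \emph{Whenever $A_0,\dots,A_{k-1}\subseteq q$ have size at most $q/2$, fewer than $4q$ words lie in $A_0\times\dots\times A_{k-1}$.} Since $M\leqslant q^2\leqslant2^{k/2}$, a fixed choice fails with probability at most $(M2^{-k})^{4q}\leqslant2^{-2kq}$. There are at most $2^{kq}$ choices.
\end{enumerate}
Fix an outcome satisfying (i)--(iv), and delete the words counted in (i). We are left with a set $X$ of at least $M/2$ words, any two of which agree in at most one position.

For $\langle w,w'\rangle\in X\times X$ and $i<k$, put $\pi_i(\langle w,w'\rangle)=w_i$ and $\pi_{k+i}(\langle w,w'\rangle)=w'_i$. Let $V$ contain each element of $X\times X$ independently with probability
\[
\delta=\frac{\eta t}{6M}\leqslant\frac1q.
\]
Property (V3) follows from (iii). We show that the other properties hold with probability $1-o(1)$.

By (ii), a fibre in $X\times X$ has at most $6\varepsilon qM$ elements. Its intersection with $V$ therefore has expected size at most $\varepsilon q\eta t\leqslant s/6$. Two fibres of different types share at most $M$ elements of $X\times X$. For related types this holds because two positions determine a word, and for unrelated types because $(6\varepsilon q)^2\leqslant M$. So they share at most $\delta M=\eta t/6$ elements of $V$ in expectation. There are at most $2kq$ fibres, so (V2) follows from (\ref{eq:chernoff}) and a union bound.

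By (V2) we have $|V|\leqslant qs\leqslant q^3$. By (\ref{eq:chernoff}) we also have, with probability $1-o(1)$,
\[
|V|\geqslant\frac{\delta M^2}{8}=\frac{\eta tM}{48}=(1+o(1))\frac{10^{-33}q^3}{96h^{14}}.
\]
This gives (V1).

Finally, by (iv) a set $I$ as in (V4) lies in $X_0\times X_1$ for some $X_0,X_1\subseteq X$ of size at most $4q$. There are at most $(M+1)^{8q}\leqslant q^{16q}$ such products. Each contains at most $16q^2\delta\leqslant16q$ elements of $V$ in expectation. So it contains $25qh$ or more with probability at most $2^{-25qh}\leqslant q^{-17q}$. This gives (V4).
\end{proof}

\subsection{The arcs.}

Fix $V$ and the maps $\pi_i$ from Lemma~\ref{lem:vertices}, and put
\[
p_b=\frac{256h}{q},\qquad p_g=\frac1{7\sqrt s}.
\]
For every type $i$, let $H_i$ be a copy of $T(q,p_b)$. Let $G_i$ be the graph on $V$ formed by a copy of $T(F,p_g)$ on each fibre $F$ of type $i$. All these copies are independent, and Lemma~\ref{lem:hit} applies to each of them.

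Write $x\sim_iy$ if $\pi_i(x)$ and $\pi_i(y)$ are equal or adjacent in $H_i$. This relation is reflexive and symmetric.

\begin{definition}
A pair $\{x,y\}\in[V]^2$ is \emph{$i$-closed} if $x\sim_jz\sim_{j'}y$ for some $z\in V$ and some related types $j,j'$, both different from $i$. Otherwise it is \emph{$i$-open}.
\end{definition}

Which pairs are $i$-open depends only on the graphs $H_j$ with $j\neq i$.

We define a digraph $D$ on $V$. For each type $i$, an $i$-open pair $\{x,y\}$ receives an \emph{arc of type $i$} in the following two cases.
\begin{itemize}
\item If $\pi_i(x)$ and $\pi_i(y)$ are adjacent in $H_i$ and $\pi_i(x)<\pi_i(y)$, it receives a blue arc from $x$ to $y$.
\item If $\{x,y\}$ is an edge of $G_i$, it receives a green arc, in either direction.
\end{itemize}
The ends of an arc of type $i$ always satisfy $x\sim_iy$.

\begin{lemma}\label{lem:free}
The digraph $D$ has at most one arc between any two vertices, and it has no agreeable triple.
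\end{lemma}

\begin{proof}
If $\{x,y\}$ carries an arc of type $j$, then $x\sim_jy\sim_jy$. So the pair is $i$-closed for every $i\neq j$, and it carries no other arc.

Consider a triangle whose arcs do not all have the same type. Then two of its arcs have related types $j$ and $j'$, both different from the type $i$ of the third. Indeed, if two arcs have the same type we take these, and otherwise two of the three types are related by the pigeonhole principle. But then the third arc lies on an $i$-closed pair, which is impossible.

So all arcs of a triangle have the same type $i$. As $H_i$ and $G_i$ are triangle-free, two of its vertices $y$ and $z$ share a fibre of type $i$, and the third vertex $x$ lies in another. The arc between $y$ and $z$ is green. The arcs at $x$ are blue, and either both leave $x$ or both enter $x$. In a representation, the intervals of $y$ and $z$ would thus contain the same endpoint of the interval of $x$. This is impossible, since a green arc requires disjoint intervals.
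\end{proof}

\subsection{The independent sets.}

Put $K=1600h$. Let $\mathcal E_i$ be the event that all graphs $H_j$ with $j\neq i$ have degrees at most $K-1$. By (\ref{eq:chernoff}), all the events $\mathcal E_i$ hold simultaneously with probability at least $1-2kq2^{-1536h}=1-o(1)$.

Call $I\subseteq V$ \emph{$i$-spread} if no fibre of a type other than $i$ contains more than $\eta|I|$ elements of $I$.

\begin{lemma}\label{lem:open}
Suppose that $\mathcal E_i$ holds, that $I$ is $i$-spread and that $|I|\geqslant4$. Then $I$ contains at least $|I|^2/4$ pairs which are $i$-open.
\end{lemma}

\begin{proof}
For $j\neq i$ and $a<q$, let $w_j(a)$ count the $x\in I$ for which $\pi_j(x)$ is equal to $a$ or adjacent to $a$ in $H_j$. Then
\[
\sum_aw_j(a)\leqslant K|I|\qquad\text{and}\qquad\max_aw_j(a)\leqslant K\eta|I|.
\]
Fix related types $j,j'\neq i$. Let $N_{jj'}$ count the ordered pairs $\langle x,y\rangle$ from $I$ with $x\sim_jz\sim_{j'}y$ for some $z\in V$. If $j=j'$, then
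\[
N_{jj}\leqslant\sum_aw_j(a)^2\leqslant\eta K^2|I|^2.
\]
If $j\neq j'$, put $A_\sigma=\{a:w_j(a)\geqslant\sigma\}$ and $B_\tau=\{b:w_{j'}(b)\geqslant\tau\}$ for integers $1\leqslant\sigma,\tau\leqslant K\eta|I|$. Both $\sum_\sigma|A_\sigma|$ and $\sum_\tau|B_\tau|$ are at most $K|I|$. So (V3) gives
\begin{align*}
N_{jj'}\leqslant\sum_{\langle a,b\rangle\in E_{jj'}}w_j(a)w_{j'}(b)
&=\sum_{\sigma,\tau}|E_{jj'}\cap(A_\sigma\times B_\tau)|\\
&\leqslant(6\varepsilon+10h\eta)K^2|I|^2=16\varepsilon K^2|I|^2.
\end{align*}
There are at most $2k^2$ choices of $\langle j,j'\rangle$, and $k\leqslant7h$. Hence $\sum N_{jj'}\leqslant32\varepsilon k^2K^2|I|^2\leqslant|I|^2/4$. This sum counts every $i$-closed pair at least twice. So at least $\binom{|I|}2-|I|^2/8\geqslant|I|^2/4$ pairs are $i$-open.
\end{proof}

\begin{lemma}\label{lem:independent}
With probability $1-o(1)$, every independent set of $D$ has fewer than $25qh$ elements.
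\end{lemma}

\begin{proof}
Call an $i$-spread set $I$ a \emph{test set} for $i$ if
\begin{enumerate}
\item[(g)] $|I|=t$ and $I$ lies in one fibre of type $i$, or
\item[(b)] $|I|=q/2$ and $\pi_i$ is injective on $I$.
\end{enumerate}
Fix such $i$ and $I$, and condition on an outcome of the graphs $H_j$, $j\neq i$, which satisfies $\mathcal E_i$. This determines the set $J$ of $i$-open pairs in $I$, and it leaves the distributions of $G_i$ and $H_i$ unchanged. By Lemma~\ref{lem:open} we have $|J|\geqslant|I|^2/4$.

Suppose that $I$ is independent. In case (g), the graph $G_i$ has no edge in $J$. In case (b), the graph $H_i$ contains none of the $|J|$ distinct images of these pairs under $\pi_i$. Put $p=p_g$ in the first case and $p=p_b$ in the second. In both cases $p|I|\geqslant128h$, because $p_gt$ has order $h^2$ and $p_bq/2=128h$. So Lemma~\ref{lem:hit} gives
\[
\Prob(\mathcal E_i\text{ holds and $I$ is independent})\leqslant2e^{-p|I|^2/32}\leqslant2q^{-4|I|}.
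\]
Since $|V|\leqslant q^3$, the sum of these bounds over all types and test sets is at most $4k(q^{-t}+q^{-q/2})=o(1)$. Thus with probability $1-o(1)$ no test set is independent.

Assume this, and let $I$ be any independent set. By (V2), any $t$ elements of a fibre form a test set of kind (g). So every fibre contains fewer than $t$ elements of $I$. Suppose that $|\pi_i(I)|\geqslant q/2$ for some $i$, and choose $q/2$ elements of $I$ on which $\pi_i$ is injective. As $t\leqslant\eta q/2$, they form an $i$-spread set and hence an independent test set of kind (b), a contradiction. So $|\pi_i(I)|<q/2$ for all $i$, and (V4) gives $|I|<25qh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For large $m$, let $q$ be the largest even number with $25q\log q\leqslant m$, so that $q=(1+o(1))m/(25\log m)$. By Lemmas~\ref{lem:free} and \ref{lem:independent}, some outcome of $D$ has no agreeable triple and no independent set of size $m$. By (V1),
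\[
r(I_m,A_3)>|V|\geqslant\frac{10^{-35}q^3}{(\log q)^{14}}\geqslant\frac{cm^3}{(\log m)^{17}}
\]
for a suitable $c>0$. Decreasing $c$ takes care of the remaining values of $m$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and Conjecture~\ref{conj} follows. Theorem~\ref{thm:reduction}(a) gives a negative relation which needs no hypothesis on the cardinal.

\begin{corollary}
There is $c>0$ such that $\kappa^2l\not\to(\kappa^2m,3)$ for every infinite cardinal $\kappa$, every natural $m\geqslant2$ and every natural $l<cm^3/(\log m)^{17}$.
\end{corollary}

\section{A table}

For the ordinals $\alpha$ below, $r(\alpha m,n)=\alpha l$ with $l$ finite. The table gives the exponent $e$ for which $l=m^{e+o(1)}$ when $n$ is fixed. In the first row $\kappa$ is any infinite cardinal. In the second, $\kappa$ is weakly compact and $\lambda<\kappa$ is an infinite cardinal. In the third, $\kappa$ is as in Theorem~\ref{thm:main}. The lower bounds for $n\geqslant4$ come from ordinary Ramsey numbers and are due to Mattheus and Verstraete \cite{MV} for $n=4$ and to Brada\v{c} \cite{Br} in general.

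\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c|l}
$\alpha$&$n=3$&$n\geqslant4$&References\\\hline\hline
$\kappa$&$2$&$n-1$&\cite{Ba74, IRW, Ki, MV, Br}\\\hline
$\kappa\lambda$&$2$&$n-1$&\cite{We, Ki, MV, Br}\\\hline
$\kappa^2$&$3$&between $n-1$ and $2n-3$&this paper and \cite{We, MV, Br}
\end{tabular}
\end{center}

\section{Problems \& Questions}

Theorem~\ref{thm:main} gives the growth of $r(I_m,A_3)$ only up to a power of $\log m$. We have not optimised the exponent $17$.

\begin{problem}
Determine the correct power of $\log m$ in $r(I_m,A_3)$.
\end{problem}

The exponent $2n-3$ in Theorem~\ref{thm:upper} is attained for $n=2$ and $n=3$. Our construction rests on a deletion rule for triangles and does not settle the larger cases.

\begin{question}
Is $r(I_m,A_n)=m^{2n-3+o(1)}$ for every fixed $n$? Is at least $r(I_m,A_4)\geqslant m^{4-o(1)}$?
\end{question}

Weinert \cite{We} asked whether extremal examples can always be found without red arcs. By Theorems~\ref{thm:upper} and \ref{thm:lower}, omitting red arcs costs at most a power of $\log m$ when $n=3$. The exact question remains open.

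Finally, in the constructible universe the range of Theorem~\ref{thm:reduction}(b) is decided by the case $m=1$. We do not know whether this is true in general.

\begin{question}
Suppose that $\kappa^2\to(\kappa^2,n)$ for all natural $n$. Does it follow that $r(\kappa^2m,n)=\kappa^2r(I_m,A_n)$ for all $m$ and $n$?
\end{question}

\small
\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, \emph{Random Structures Algorithms} 9 (1996), 271--278.

\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{Ba74} J. E. Baumgartner, Improvement of a partition theorem of Erd\H{o}s and Rado, \emph{J. Combin. Theory Ser. A} 17 (1974), 134--137.

\bibitem{Ba75} J. E. Baumgartner, Partition relations for uncountable ordinals, \emph{Israel J. Math.} 21 (1975), 296--307.

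\bibitem{Br} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CJMPS} M. Campos, M. Jenssen, M. Michelen, F. Pfender and J. Sahasrabudhe, A polynomial improvement for the odd cycle--complete Ramsey numbers, arXiv:2511.10641.

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, A new lower bound for the Ramsey numbers $R(3,k)$, arXiv:2505.13371.

\bibitem{EHMR} P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado, \emph{Combinatorial Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P. Erd\H{o}s and R. Rado, A partition calculus in set theory, \emph{Bull. Amer. Math. Soc.} 62 (1956), 427--489.

\bibitem{ET} P. Erd\H{o}s and P. Tetali, Representations of integers as the sum of $k$ terms, \emph{Random Structures Algorithms} 1 (1990), 245--261.

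\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.

\bibitem{IRW} F. Ihringer, D. Rajendraprasad and T. Weinert, New bounds on the Ramsey number $r(I_m,L_n)$, \emph{Discrete Math.} 344 (2021), 112268.

\bibitem{Je} R. B. Jensen, The fine structure of the constructible hierarchy, \emph{Ann. Math. Logic} 4 (1972), 229--308.

\bibitem{Ki} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{Kr} M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} 7 (1995), 145--155.

\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{Sp} E. Specker, Teilmengen von Mengen mit Relationen, \emph{Comment. Math. Helv.} 31 (1957), 302--314.

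\bibitem{We} T. Weinert, Idiosynchromatic poetry, \emph{Combinatorica} 34 (2014), 707--742.

\end{thebibliography}

\end{document}
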